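\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{C-planarity of Flat c-Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic linear-time test of c-planarity for all flat clustered graphs. The number of clusters and the adjacencies between them are arbitrary, and the combinatorial embedding may be prescribed or free. Fulek obtained a quadratic bound for embedded cyclic clustered graphs on $n$ vertices. The best bounds known so far were $O(n\log n)$ in the cyclic case and $O(n^2)$ in general. We obtain our result by deciding the more general problem of synchronized planarity in linear time. This also yields linear-time tests for weak embeddings, atomic embeddability, and simultaneous embeddability of two graphs with a connected intersection.
\end{abstract}

\section{Introduction}

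C-planarity asks whether a graph whose vertices are grouped into clusters has a plane embedding in which every cluster occupies its own disc. The problem goes back to Lengauer~\cite{L89} and to Feng, Cohen and Eades~\cite{FCE95}, and for a long time only special cases were known to be tractable. Biedl~\cite{B98} solved the case of two clusters, and Cortese et al.~\cite{CDPP05} that of a cycle with three clusters. Fulek~\cite{F16} gave a quadratic-time algorithm for graphs with a fixed combinatorial embedding whose clusters are arranged in a cycle.

Since then, Akitaya, Fulek and T\'oth~\cite{AFT19} have recognized weak embeddings, which include cyclic clustered graphs, in $O(n\log n)$ time. Fulek and T\'oth~\cite{FT22}, using an idea of Carmesin~\cite{C17}, showed that c-planarity is polynomial in general. Bl\"asius, Fink and Rutter~\cite{BFR23} reduced it to \emph{synchronized planarity}, which they solved in $O(m^2)$ time for graphs with $m$ edges. Fink and Rutter~\cite{FR23} refined this to $O(m\Delta)$, where $\Delta$ is the largest degree of a synchronized vertex. For a clustered graph, $\Delta$ is the largest number of edges leaving a cluster, so this bound is still quadratic for flat instances. We are not aware of a faster algorithm; in particular, the recent solution of the simultaneous embedding problem for two graphs~\cite{FPR26} builds on the quadratic one. In this paper we reach the optimal bound.

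{\bf Notation.}
Graphs may have multi-edges but no loops. The \emph{size} of a graph is its number of vertices plus edges. We write $E(v)$ for the set of edge ends at a vertex $v$, and $\overline\sigma$ for the reverse of a cyclic order $\sigma$. A \emph{rotation} at $v$ is a cyclic order of $E(v)$. A system of rotations is \emph{planar} if it comes from a plane embedding. We use the RAM model with words of logarithmic length.

A \emph{flat c-graph} is a graph $G$ with a partition of its vertices into non-empty clusters $V_1,\ldots,V_c$. It is \emph{c-planar} if there are a plane embedding of $G$ and disjoint discs $D_1,\ldots,D_c$ such that $V_i$ lies in the interior of $D_i$ and every edge meets the boundary of every $D_i$ at most once. If rotations are prescribed, the embedding must have these rotations.

\begin{theorem}\label{thm:main}
C-planarity of a flat c-graph of size $n$ can be tested deterministically in $O(n)$ time. The same holds if the rotations at some or all vertices are prescribed.
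\end{theorem}

An instance of \emph{synchronized planarity}~\cite{BFR23} is a graph $H$ with \emph{pipes} and \emph{cells}, all pairwise disjoint. A pipe consists of two vertices $u,v$ and a bijection $E(u)\to E(v)$. A cell is a set of vertices, each with a reference rotation. We ask for a planar rotation system such that every pipe maps the rotation at $u$ to the reverse of the rotation at $v$, and in every cell either all vertices have their reference rotations or all have the reversed ones.

\begin{theorem}\label{thm:sync}
Synchronized planarity of a graph of size $m$ can be tested deterministically in $O(m)$ time.
\end{theorem}

\begin{corollary}\label{cor}
The following can be tested in linear time: whether a simplicial map to a graph embedded in an orientable surface is a weak embedding; atomic embeddability; partially PQ-constrained planarity; and simultaneous embeddability with fixed edges of two graphs with a connected intersection. For nested clusters, c-planarity can be tested in $O(n+d)$ time, where $n$ is the size of the input and $d$ is the number of crossings between edges and cluster boundaries.
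\end{corollary}

The previous bound for nested clusters was $O(n+d\Delta)$~\cite{FR23}.

{\bf Further research directions.}
For deeply nested clusters $d$ can be quadratic in $n$, and we do not know whether $O(n)$ time is possible there. Also, our theorems concern the decision problem. We do not claim to output an embedding within the same time.

{\bf Organization.}
Section~\ref{sec:pre} outlines the proof, derives Theorem~\ref{thm:main} and Corollary~\ref{cor} from Theorem~\ref{thm:sync}, and sets up our tools. Theorem~\ref{thm:sync} is proved in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Outline of the approach}

We regard an instance as a family of unknown cyclic orders, each constrained from two sides by forests. The elementary step glues two such forests along their leaves and decomposes the resulting graph, which gives forests constraining smaller orders. This step combines operations from~\cite{BFR23}, and measuring its progress by a potential based on degrees also follows~\cite{BFR23,FT22}. The trouble is that a step on $k$ elements costs $\Theta(k)$ time but may lower the potential by only a constant.

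We therefore stack forests into \emph{towers}, in which an element that merely passes through a forest takes no space. The main new ingredient is a recursive procedure that moves two towers of height $h$ on $k$ elements through each other in time $O(k\log 2h)$ plus the decrease of the potential. We apply it in rounds. Round $t$ uses towers of height $2^t$ and eliminates about half of the unknown orders, in the spirit of tree contraction~\cite{MR85} and recompression~\cite{J16}. The space taken by the instance then decreases geometrically, while $\log 2h$ grows only linearly in $t$.

\subsection{Reduction to synchronized planarity}

\begin{proof}[of Theorem~\ref{thm:main}]
We use the reduction from~\cite{BFR23}. Obtain $H_i$ from $G$ by identifying all vertices outside $V_i$ with a new vertex $x_i$. Obtain $H_0$ by identifying each $V_i$ to a vertex $y_i$. Discard all loops. The disjoint union of $H_0,\ldots,H_c$ has size $O(n)$. Join $x_i$ and $y_i$ by the natural pipe, and put all vertices with prescribed rotations into one cell.

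A clustered embedding on the sphere gives a solution by contracting the discs or their complements. Conversely, take a solution, and mirror it if necessary so that the cell has its reference rotations. In a spherical embedding of $H_0$, replace a small disc around $y_i$ by the complement of a small disc around $x_i$ in a spherical embedding of $H_i$. The pipes ensure that the edges fit together.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
Except for weak embeddings, reductions to synchronized planarity within the stated times are given in~\cite{BFR23}.

A simplicial map $\varphi:G\to J$ is a weak embedding if $G$ can be embedded, following $\varphi$, in the surface made of a disc for every vertex of $J$ and a band for every edge of $J$~\cite{AFT19}. For each vertex $u$ of $J$ take the subgraph $\varphi^{-1}(u)$, and let the edges mapped to $uv$ end at a new vertex $a_{uv}$. Join all the $a_{uv}$ to a new vertex $a_u$, whose reference rotation is the reversed rotation at $u$. On the sphere, the complement of a neighborhood of this star is the disc of $u$. So it suffices to put all the $a_u$ into one cell and to join $a_{uv}$ and $a_{vu}$ by the natural pipe.\qed
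\end{proof}

\subsection{Forests}

A \emph{forest on $X$} is a forest in which the vertices of degree at most one, the \emph{leaves}, are the elements of $X$, and all other vertices, the \emph{nodes}, have degree at least three. A node of degree at least four is a \emph{port}. A node of degree three is a \emph{switch} and carries a reference rotation and a Boolean variable. Switches may share variables.

Fix values of the variables. A forest \emph{accepts} a cyclic order $\sigma$ of $X$ if it embeds in a disc with $X$ on the boundary in the order $\sigma$, so that a switch has its reference rotation exactly when its variable is true. The order $\sigma$ then determines the rotation at every port. A \emph{link} between two ports $p,q$ is a bijection $E(p)\to E(q)$. It \emph{holds} if it maps the rotation at $p$ to the reverse of the rotation at $q$. An \emph{equation} says that two variables are equal, or that they are different.

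The next lemma restates the standard description of planar embeddings by embedding trees; see~\cite{BR16}.

\begin{lemma}\label{lem:spqr}
Given a planar graph $H$, we can compute in linear time forests $F_v$ on $E(v)$, $v\in V(H)$, with new variables, and links matching all their ports, with the following property. A rotation system $(\rho_v)$ is planar if and only if, for some values of the variables, every $F_v$ accepts $\rho_v$ and all links hold.

The trees of $F_v$ correspond to the blocks at $v$. The links correspond to those P-nodes in the SPQR-trees of the blocks that have at least four branches. A P-node with poles $u,v$ links a port of $F_u$ to a port of $F_v$, and the edges at both ports correspond to its branches.
\end{lemma}

\begin{proof}
A rotation system is planar if and only if it is planar on every block and no two blocks alternate around a vertex. The embeddings of a block arise by choosing independently a cyclic order of the branches of every P-node and one of the two mirror embeddings of every R-node~\cite{DT96}. The SPQR-trees can be computed in linear time~\cite{GM01}.

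For each block at $v$, take the subtree of its SPQR-tree formed by the skeletons containing $v$, and suppress the nodes of degree two. Its leaves are the edges of the block at $v$. A bridge gives an isolated leaf. Give each R-node one variable. Replace each of its occurrences by a cubic tree of switches with this variable, whose reference rotations produce the rotation at $v$ in a fixed embedding of the skeleton. A P-node with three branches is treated in the same way. Every other P-node occurs as a port at each of its two poles, and we link these ports.\qed
\end{proof}

In the next two lemmas, $F$ and $F'$ are forests on $X$, and $H=F\cup F'$ is obtained by gluing them along $X$. The first lemma is a version of the known fact that a closed curve separates the two sides of a plane bipartite graph; see~\cite{BFR23}.

\begin{lemma}\label{lem:glue}
A choice of rotations at the nodes is planar in $H$ if and only if, for some $\sigma$, it is realized by disc embeddings of $F$ and $F'$ with boundary orders $\sigma$ and $\overline\sigma$.
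\end{lemma}

\begin{proof}
Two such discs glue to a sphere. For the converse we may assume that $H$ is connected, since the orders for different components can be concatenated. Stretch each $x\in X$ into an edge between $F$ and $F'$, and contract every tree. This gives a plane bipartite graph with edge set $X$.

While the side of $F$ has at least two vertices, some vertex of the other side has consecutive edges leading to two different ones. Identify these two across the face between the edges. Let $\sigma$ be the rotation at the single vertex that remains. Each identification concatenates two cyclic orders. So the leaf sets of the trees of $F$ keep their orders in $\sigma$ and do not alternate. By planarity, the same is true for $F'$ and $\overline\sigma$. This gives the two disc embeddings.\qed
\end{proof}

Let $c_2(F)$ be the number of trees of $F$ that have an edge. The \emph{surplus} of $F$ is $\kappa(F)=\max(c_2(F)-1,0)$. The \emph{weight} of a set $X$ is $w(X)=|X|-3$. A port $p$, and a link at $p$, have weight $w(p)=w(E(p))\ge1$.

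\begin{lemma}\label{lem:surplus}
Suppose that $H$ is planar, and apply Lemma~\ref{lem:spqr} to it. Let $U$ be the total weight of the links for which both poles are nodes of $F$. Then
\[U+\sum_{v\text{ node of }F}\kappa(F_v)\le\kappa(F').\]
\end{lemma}

\begin{proof}
We consider only blocks that contain a cycle. If there are none, the left-hand side is zero. For such a block $K$, let $t_K\ge1$ be the number of trees of $F'$ with an edge in $K$. Form a bipartite graph $\Gamma$ by joining each $K$ to these trees and to the nodes of $F$ lying in $K$.

The trees of $F'$ and the nodes of $F$ are pairwise disjoint connected subgraphs of $H$. A cycle in $\Gamma$ would therefore give a closed trail in the block--vertex incidence forest of $H$. So $\Gamma$ is a forest. A node $v$ has degree $c_2(F_v)$ in $\Gamma$, and counting the edges of $\Gamma$ gives
\[\sum_K(t_K-1)+\sum_v\kappa(F_v)\le c_2(F')-1.\]

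It remains to show that $K$ contributes at most $t_K-1$ to $U$. Choose one edge of $K$ in each of the $t_K$ trees, and let $S$ be the subtree of the SPQR-tree of $K$ spanned by the corresponding leaves. Consider a P-node with $d\ge4$ branches whose poles $u,v$ are nodes of $F$. Every branch contains a $u$--$v$ path, and $F$ contains at most one such path. Hence at least $d-1$ branches contain an edge of $F'$. The edges that a tree of $F'$ has in $K$ form a connected graph avoiding $u$ and $v$, so they lie in one branch. Thus the P-node has degree at least $d-1$ in $S$. Since $S$ has $t_K$ leaves, the numbers $d-3$ sum to at most $\max(t_K-2,0)$.\qed
\end{proof}

Now let $|X|\ge4$, and let $F$ have $\nu$ nodes and $c_1$ isolated leaves. By counting degrees, its \emph{deficiency} is
\[\delta(F):=w(X)-\sum_{p\text{ port}}w(p)=\nu+c_1+2c_2(F)-3.\]
This is zero if $F$ is a star and positive otherwise. Moreover, $\kappa(F)\le\delta(F)$. The \emph{core} of $F$ is obtained by deleting the leaves adjacent to ports. Unless $F$ is a star, its core has size $O(\delta(F))$.

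\subsection{Towers and systems}

Let $|X|\ge4$. A \emph{tower} on the \emph{ground set} $X$ is defined recursively. The \emph{empty} tower has a single \emph{exit} $p$, with $E(p)=X$. It accepts every order and passes it to $p$. Any other tower consists of a \emph{root} forest on $X$ and, for each port $u$ of the root, a tower on $E(u)$. Its exits are the exits of these towers. It accepts $\sigma$ if the root accepts $\sigma$ and the tower at every port $u$ accepts the resulting rotation at $u$. An accepted order thus \emph{induces} an order $\rho_p$ of $E(p)$ at each exit $p$.

The exits of a non-empty tower are simply its ports with no forest below them. Links between exits are defined as for ports. To \emph{graft} a tower on an exit is to put it below that exit. The \emph{height} of a tower is the largest number of forests on a downward path.

The weight of a forest or a tower is the weight of its ground set. For a tower $A$, let $\delta(A)$, $\kappa(A)$ and the \emph{volume} $\Psi(A)$ be the sums of the deficiencies, surpluses and weights of its forests, respectively. Then
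\begin{equation}\label{eq:def}
0\le\kappa(A)\le\delta(A)=w(X)-\sum_{p\text{ exit}}w(p).
\end{equation}

{\bf Storing a tower.}
If a leaf $x$ is adjacent to a port $u$, we give the corresponding element of $E(u)$ the same \emph{name} $x$. A name thus starts in $X$ or at an edge of a core, runs down the tower, and ends in an exit or at a leaf of a core. We store the hierarchy of the forests that are not stars, their cores, the exits, and only the start and the end of every name. By~\eqref{eq:def} this takes $O(|X|)$ space, whatever the volume. Grafting takes time linear in the weight of the grafted tower. Splitting a tower at any set of ports takes time linear in the total weight of the pieces: we follow each name upwards from its end, piece by piece.

{\bf Systems.}
A \emph{pair} $(A,B)$ consists of two towers on the same set $X$. Its weight is $w(X)$, and its height is the larger of the two heights. It accepts $\sigma$ if $A$ accepts $\sigma$ and $B$ accepts $\overline\sigma$. It is \emph{feasible} if it accepts some order for some values of the variables.

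A \emph{system} consists of pairs, links that match all their exits, and equations. It is \emph{satisfiable} if we can choose values of the variables and an accepted order for every pair so that all links and equations hold. Two systems are \emph{equivalent} if both or neither are satisfiable. The \emph{mass} $\mu$ of a system is the total weight of its pairs. Its surplus $\kappa$ and volume $\Psi$ are summed over all towers. By~\eqref{eq:def} we have $\kappa\le2\mu$, and
\begin{quote}
$(*)$ the links with both ends in a given set of pairs weigh in total at most as much as these pairs.
\end{quote}

Three operations clearly give an equivalent system, preserve $\kappa$, and do not increase $\Psi$.
\begin{itemize}
\item We may \emph{delete a star} from a tower.
\item We may \emph{insert a buffer} on a link $pq$. The buffer is a new pair of two empty towers, whose exits are linked to $p$ and to $q$, respectively.
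\item We may \emph{cut} at a port $u$. This detaches the tower $C$ below $u$, pairs $C$ with a new empty tower, and links the exit of the latter to $u$.
\end{itemize}

\begin{lemma}\label{lem:start}
In $O(m)$ time, an instance of synchronized planarity of size $m$ can be rejected or turned into a system with $\mu,\kappa,\Psi=O(m)$ that is satisfiable exactly when the instance has a solution.
\end{lemma}

\begin{proof}
Reject if $H$ is not planar, and otherwise apply Lemma~\ref{lem:spqr}. For a pipe $uv$, pair $F_u$ with $F_v$. Give each cell a variable. For a vertex $v$ in a cell, pair $F_v$ with a cubic tree of switches with this variable that encodes the reference rotation. Pair every other $F_v$ with the edgeless forest. On a ground set with at most three elements there are no ports, and the condition imposed is void or a single equation. We keep only that equation.\qed
\end{proof}

\section{Algorithm}\label{sec:alg}

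A \emph{loop} is a link with both ends in the same pair. A pair $(A,B)$ is \emph{normalized} if it has no loop, or if it has exactly one loop and this loop joins an exit of $A$ to an exit of $B$.

We prove the next two lemmas in Section~\ref{sec:norm}. In both of them $h$ is a power of two, and the procedure either correctly reports that the system is unsatisfiable or produces an equivalent system. The volume does not increase, and $\Lambda$ denotes its decrease. The time bounds are asserted for satisfiable systems.

\begin{lemma}\label{lem:remove}
A normalized pair of weight $w$ and height at most $h$ can be removed in $O(w\log2h+\Lambda)$ time. The pairs linked to it receive grafts. All other pairs, and their links, are unchanged. The total weight of the new pairs is at most the decrease of $\kappa$.
\end{lemma}

\begin{lemma}\label{lem:norm}
Suppose that a system has mass $\mu$ and all its pairs have height at most $h$. In $O(\mu\log2h+\Lambda)$ time we can turn it into a system consisting of a set $N$ of normalized pairs, of height at most $h$ and total weight at most $\mu$, and of further pairs whose total weight is at most the decrease of $\kappa$.
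\end{lemma}

\begin{proof}[of Theorem~\ref{thm:sync}]
Start with the system from Lemma~\ref{lem:start}, with stars deleted. For $t=0,1,\ldots$, as long as a pair is left, put $h=2^t$ and perform the following round.
\begin{enumerate}
\item If some tower has height more than $h$, classify all forests by their depth modulo $h$. Cut above all non-root forests in the class of least total weight.
\item Apply Lemma~\ref{lem:norm}.
\item Choose a set $S\subseteq N$ as described below. Insert a buffer on each link between two distinct pairs of $S$. Remove all pairs of $S$ by Lemma~\ref{lem:remove}.
\end{enumerate}
Thanks to the buffers, removing one pair of $S$ does not affect the others. When no pair is left, we solve the equations by a graph search, in time linear in their number. Every step preserves satisfiability in both directions, so the answer is correct.

Let $\mu_t,\kappa_t,\Psi_t$ be the values at the start of round $t$. After Step~1 all heights are at most $h$, and the mass is at most $\mu^*=\mu_t+\Psi_0/2^t$. Suppose that each pair of $N$ is put into $S$ independently with probability $1/2$. The expected weight of $N\setminus S$ is at most $\mu^*/2$. By $(*)$, the expected weight of the buffers in Step~3 is at most $\mu^*/4$. Each term of these sums depends on at most two choices. So the method of conditional expectations finds, in $O(\mu^*)$ time, a set $S$ for which the two weights add up to at most $3\mu^*/4$.

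All other pairs present after the round weigh at most $\kappa_t-\kappa_{t+1}$ in total. Put $M_t=\mu_t+\kappa_t$, so that $M_t\le3\mu_t$. Then
\[M_{t+1}\le\tfrac34\mu^*+\kappa_t\le\tfrac{11}{12}M_t+\Psi_0/2^t.\]
Hence $M_t=O(m(11/12)^t)$, and there are $O(\log m)$ rounds. On a satisfiable system the total time is
\[O\Bigl(m+\sum_t\bigl((t+1)(M_t+\Psi_0/2^t)+\Psi_t-\Psi_{t+1}\bigr)\Bigr)=O(m).\]
If the computation exceeds this bound, we stop it and reject.\qed
\end{proof}

\subsection{Constructing a resolution}\label{sec:const}

A \emph{resolution} of a pair $(A,B)$ consists of a tower $C_p$ on $E(p)$ for every exit $p$ of $A$ or $B$, some \emph{extra} pairs, links matching all exits of these towers and pairs, and equations. It may use new variables. For all values of the old variables and all orders $(\rho_p)$, the following two statements must be equivalent.
\begin{itemize}
\item The pair $(A,B)$ accepts an order that induces $\rho_p$ at every exit $p$.
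\item There are values of the new variables and accepted orders for the extra pairs such that every $C_p$ accepts $\overline{\rho_p}$ and all links and equations of the resolution hold.
\end{itemize}

To \emph{substitute} a resolution in a system, delete $(A,B)$ and add the extra pairs, links and equations. For each old link $pp'$ with only $p$ in $(A,B)$, graft $C_p$ on $p'$. For each loop $pp'$ of $(A,B)$, form the pair $(C_p,C_{p'})$. In both cases the old link is used to identify the two sets and then disappears. Since links reverse orders, the new system is equivalent to the old one.

We construct a resolution recursively. Suppose that $(A,B)$ has height at most $h$. Color the forests of $A$ \emph{red} and those of $B$ \emph{blue}, and let the \emph{level} of a forest be its depth, starting from $0$. Colors and levels are not reassigned during the recursion. Stars are not deleted during it either, although they are never stored. Each call has two parameters $a,b$, powers of two that bound the heights of its red and blue tower. Initially $a=b=h$. A call on $(A,B)$ uses the first case that applies.

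\smallskip\noindent
{\bf Case 1: $\delta(A)=0$ or $\delta(B)=0$.}
Say $\delta(A)=0$; the other case is symmetric. Then $A$ is a possibly empty chain of stars with one exit $p$. Put $C_p=B$. For each exit $q$ of $B$, let $C_q$ be a chain of red stars on $E(q)$ with the same levels as $A$. Link its exit to the exit $q$ of $C_p$ by the identity. This is clearly a resolution.

\smallskip\noindent
{\bf Case 2: $a=b=1$.}
Now $A$ and $B$ are single forests. If $H=A\cup B$ is not planar, the pair is infeasible by Lemma~\ref{lem:glue}, and we stop. Otherwise apply Lemma~\ref{lem:spqr} to $H$, and put $C_p=F_p$ for every port $p$. For a port $p$ of $A$, the forest $C_p$ gets the color and level of $B$, and vice versa. For a switch $v$ of $A$ or $B$, the condition that $F_v$ accepts the reversed rotation at $v$ is void or an equation, which we add. Keep the links of Lemma~\ref{lem:spqr}, but insert a buffer on each link whose poles are both in $A$ or both in $B$. These buffers are the extra pairs. A rotation system is planar exactly when its reverse is, so Lemmas~\ref{lem:spqr} and~\ref{lem:glue} show that this is a resolution.

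\smallskip\noindent
{\bf Case 3: otherwise.}
Say $a\ge b$; if $a<b$ the roles are exchanged. Let $A'$ consist of the first $a/2$ levels of $A$. For each exit $r$ of $A'$, let $A_r$ be the possibly empty tower below $r$. We make the following calls, all with parameters $a/2,b$.
\begin{itemize}
\item Resolve $(A',B)$. This gives towers $C'_r$ for the exits $r$ of $A'$, and $C'_q$ for the exits $q$ of $B$.
\item For every $r$, resolve $(A_r,C'_r)$. This gives towers $C_p$ for the exits $p$ of $A_r$, and $C''_s$ for the exits $s$ of $C'_r$.
\end{itemize}
By (a) below, the first resolution links each such $s$ to an exit $s^*$ of some $C'_q$ or of an extra pair. Graft $C''_s$ on $s^*$, using up this link. Let $C_q$ be $C'_q$ with its grafts. Keep all other links, all extra pairs and all equations.

To see that this is a resolution, apply the defining equivalence to $(A',B)$. It replaces the existence of an order of $X$ by conditions in which $\rho_r$ occurs only as an order accepted by the pair $(A_r,C'_r)$. Now apply the equivalence to these pairs. It requires $C''_s$ to accept $\overline{\rho_s}$, and the link $ss^*$ says that this is the order induced at $s^*$. This is exactly what the graft expresses. The same argument shows that if $(A,B)$ is feasible, then so is the pair in every recursive call.

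\begin{lemma}\label{lem:inv}
The output of every call has the following properties, and also those obtained by exchanging the two towers and the two colors.
\begin{enumerate}
\item[(a)] No link has both ends in the towers $C_p$ with $p$ an exit of $A$. For exits $p$ of $A$ and $q$ of $B$, at most one link joins $C_p$ to $C_q$.
\item[(b)] Suppose that the exit $p$ of $A$ is a port of level $\ell$. Then every exit linked to an exit of $C_p$ is a red port of level $\ell$, or the exit of an empty tower in an extra pair.
\item[(c)] Every output tower has one color and uses only input levels of that color. Its levels increase by one from parent to child.
\item[(d)] If $B$ is empty, then so is $C_p$ for each exit $p$ of $A$. If $B$ has root level $j$, then each such $C_p$ has a blue root of level $j$, and the output has no other blue forest of level $j$.
\end{enumerate}
During the run, the total weight of the forests of a given color and level never increases. The total weight of the extra pairs is at most the decrease of the surplus.
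\end{lemma}

\begin{proof}
In Cases 1 and 2, properties (a)--(d) hold by construction, since two vertices are the poles of at most one P-node. In Case~3 we use induction.

(a) A surviving link of the first resolution has an end in an extra pair, since it does not join two of the $C'_q$. A link of a later resolution joins neither two of the $C_p$ nor two of the $C''_s$. This gives the first claim for both colors. Next, $p$ determines $r$. At most one exit $s$ of $C'_r$ is linked to $C'_q$, and at most one link joins $C_p$ to this $C''_s$.

(b) Let $p$ be an exit of $A_r$. If $A_r$ is not empty, apply (b) to $(A_r,C'_r)$. If it is empty, then $C_p=C'_r$ and all its $C''_s$ are empty, so apply (b) to $(A',B)$. Now let $q$ be an exit of $B$ of level $\ell$. An exit of $C_q$ may be an exit of $C'_q$ that kept its link, and then (b) for $(A',B)$ applies. Otherwise it is an exit of some $C''_s$, where $s$ was linked to $C'_q$. Then $s$ is a blue port of level $\ell$, and (b) for $(A_r,C'_r)$ applies.

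(c), (d) Let $i$ be the root level of $A$. If $C''_s$ is not empty, then $A_r$ is not empty. So $C''_s$ is red with root level $i+a/2$, and $r$ has level $i+a/2-1$. By (b), we graft $C''_s$ on a red port of level $i+a/2-1$ or on an empty tower. This proves (c). The red forests of level $i$ are the roots of the $C'_q$. The blue forests of level $j$ are first the roots of the $C'_r$ and then the roots of the $C_p$. This proves (d).

Forests are replaced, and extra pairs are created, only in Cases 1 and 2. There the weights of the levels do not increase, by~\eqref{eq:def}. Case~1 preserves the surplus and has no extra pairs. In Case~2 apply Lemma~\ref{lem:surplus} to $(A,B)$ and to $(B,A)$.\qed
\end{proof}

By (c), all the towers $C_p$ returned by the initial call have height at most $h$.

\subsection{Thinning}\label{sec:thin}

Two names in $X$ are \emph{twins} in $(A,B)$ if they end in the same exit of $A$ and also in the same exit of $B$. We show that the recursion needs to see only four names from each class of twins, and that there are few classes.

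\begin{lemma}\label{lem:twins}
Let $Z$ be a set of at least four twins that end in the exits $p$ of $A$ and $q$ of $B$. In the resolution, the names of $Z$ run to one exit of $C_p$ and to one exit of $C_q$, and these exits are joined by a link that is the identity on $Z$.

If we add a further twin to the input, we obtain a run for the new input by adding this name alongside $Z$ everywhere. This changes no deficiency, no surplus and no extra pair, nor the decrease of the volume.
\end{lemma}

\begin{proof}
Case~1 is clear. In Case~2, the set $Z$ gives at least four paths of length two between $p$ and $q$. Each of them is a branch of the P-node with poles $p,q$, and a further twin only adds one more such branch. In Case~3, the set $Z$ consists of twins in $(A',B)$. By induction it then consists of twins in one of the pairs $(A_r,C'_r)$, and we apply induction again.

By Lemma~\ref{lem:inv}(b)--(d), the names of $Z$ pass through as many forests in $C_p$ as in $B$, and through as many in $C_q$ as in $A$. So a new twin adds the same volume to the input and to the output.\qed
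\end{proof}

To \emph{thin} a pair, delete all but four names from every class of more than four twins. This preserves feasibility and all deficiencies.

\begin{lemma}\label{lem:few}
If $(A,B)$ is feasible, its ground set has $O(1+\delta(A)+\delta(B))$ elements after thinning.
\end{lemma}

\begin{proof}
Let $\sigma$ be an accepted order. Partition $X$ according to the exit or core leaf of $A$ at which a name ends. There are $k=O(1+\delta(A))$ parts.

No two parts alternate in $\sigma$. Indeed, the parts belonging to core leaves are singletons. The names of two other parts run together, keeping their cyclic order, until they are adjacent to two different ports of one forest. There they are the leaves of two disjoint stars in a disc.

In a partition without alternation some part is an interval. Deleting it and using induction shows that at most $2k$ consecutive pairs in $\sigma$ belong to different parts. The same holds for $B$. Hence the common refinement of the two partitions has $O(1+\delta(A)+\delta(B))$ parts, and each of them keeps at most four elements.\qed
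\end{proof}

\begin{lemma}\label{lem:time}
For a feasible pair on $X$ of height at most $h$, the resolution can be computed in $O(w(X)\log2h+\Lambda)$ time, where $\Lambda$ is the volume of the pair minus the volume of the resolution.
\end{lemma}

\begin{proof}
A call is \emph{proper} if it falls under Case 2 or 3. A proper call first thins its pair, finding the twins by radix sort. Before it returns, it restores the deleted names by Lemma~\ref{lem:twins}. This work, like the whole of Case~1, takes time linear in the size of the ground set that the call receives. We charge it to the parent call, except for $O(w(X))$ at the initial call.

Consider a proper call on $(\tilde A,\tilde B)$. By~\eqref{eq:def}, the ground sets that it passes to its children have total weight at most twice its thinned weight. Splitting, grafting and Case~2 also take time linear in the thinned weight. Extra pairs and equations are never copied. By Lemma~\ref{lem:few}, the call is therefore charged $O(\delta(\tilde A)+\delta(\tilde B))$. It remains to sum these deficiencies. By Lemma~\ref{lem:twins} we may do so in the run without thinning.

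Fix a depth of the recursion. The calls at this depth have the same parameters $a,b$, and they are performed one after another. In a proper one, the root level $j$ of $\tilde B$ is a multiple of $b$. By Lemma~\ref{lem:inv}(d) and~\eqref{eq:def}, the call lowers the total weight of the blue forests of level $j$ by exactly $\delta(\tilde A)$. Let $d_j$ be the decrease of this weight over the whole run. Since the weight never increases, the proper calls at this depth satisfy
\[\sum\delta(\tilde A)\le\sum_{j\,:\,b\mid j}d_j.\]

In any tower $T$, the total weights of the successive levels form a non-increasing sequence bounded by $w(T)$. The sums of this sequence over the $b$ residue classes modulo $b$ therefore differ by at most $w(T)$. So each of them is within $w(T)$ of $\Psi(T)/b$.

We apply this to the initial blue tower and, using Lemma~\ref{lem:inv}(c), to all blue towers of the final output. The extra pairs weigh at most the initial surplus, which is at most $2w(X)$. So the blue output towers weigh at most $w(X)+4w(X)$ in total. The red volume does not increase, so the blue volume decreases by at most $\Lambda$. Hence
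\[\sum_{j\,:\,b\mid j}d_j\le\Lambda/b+6w(X).\]
Symmetrically, $\sum\delta(\tilde B)\le\Lambda/a+6w(X)$. There are at most $2\log_2h+1$ depths. Each power of two occurs at most twice as $a$ and at most twice as $b$. Summing over the depths proves the lemma.\qed
\end{proof}

After the initial call returns we delete all stars. This takes no time, since they are not stored, and it can only lower the volume further.

\subsection{Normalization}\label{sec:norm}

\begin{proof}[of Lemma~\ref{lem:remove}]
If the pair $(A,B)$ has no loop, substitute its resolution and apply Lemmas~\ref{lem:inv} and~\ref{lem:time}. Otherwise let $\pi:E(p)\to E(q)$ be its loop, where $p$ is in $A$ and $q$ is in $B$. Let $X$ be the ground set, and put
\[e=w(X)-w(p)=w(X)-w(q).\]

Suppose that $e=0$. By~\eqref{eq:def} both towers are empty, as stars have been deleted. The pair is then linked to nothing else, and it only requires a cyclic order $\sigma$ with $\pi(\sigma)=\sigma$. Such an order exists if and only if all cycles of the permutation $\pi$ have the same length~\cite{BR16}. Indeed, a cyclic shift has this property, and cycles of equal length can be interleaved. We test this in $O(|X|)$ time, and either reject or delete the pair.

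Suppose that $e>0$. We substitute the resolution. The loop becomes the pair $(C_q,C_p)$, of weight $w(X)-e$ and height at most $h$. It is normalized by Lemma~\ref{lem:inv}(a), and we repeat the procedure with it. All grafts go to pairs linked to the original pair or to extra pairs, and Lemma~\ref{lem:inv} bounds the weight of the extra pairs. The values of $e$ over all repetitions sum to at most $w$. So it suffices to perform one repetition in time $O(e\log2h)$ plus a constant multiple of its decrease of the volume.

Throughout the repetitions we keep $X$ as a doubly linked list, and $\pi$ as pointers in both directions. In each of the two towers we omit the records of the names that run from $X$ to the exit of the loop. Setting this up takes $O(w)$ time. By~\eqref{eq:def}, the deficiency of either tower and the weights of its other exits add up to $e$. Hence what remains stored of the towers has size $O(e)$.

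Let $Z$ be the set of names of $X$ that end in both $p$ and $q$. The sets $X\setminus Z$, $E(p)\setminus Z$ and $E(q)\setminus Z$ have size $O(e)$, and they can be listed in $O(e)$ time from the stored records. If $|Z|\le4$, then $|X|=O(e)$, and we use Lemma~\ref{lem:time} directly.

Otherwise we find four names of $Z$ by scanning $O(e)$ entries of the list. Let $Z^\circ$ be the rest of $Z$. We build the pair without $Z^\circ$ in $O(e)$ time and resolve it by Lemma~\ref{lem:time}. By Lemma~\ref{lem:twins}, this gives the full resolution, with the same decrease of the volume, except that $Z^\circ$ is missing from $C_p$, $C_q$ and the link between them. The grafts on other pairs take $O(e)$ time.

Take $E(p)$ as the ground set of the new pair, renaming the ground set of $C_q$ by $\pi^{-1}$. The missing names run from this ground set to the exits of the new loop, so they need no records in the towers. For $x\in Z^\circ$, the new loop maps the name $\pi^{-1}(x)$ of $C_q$ to the name $x$ of $C_p$. This is just what the old pointers do. So the list and the pointers have to be changed in only $O(e)$ places.\qed
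\end{proof}

\begin{proof}[of Lemma~\ref{lem:norm}]
Insert a buffer on every link, including the loops, and let $N$ be the set of these buffers. By $(*)$ their total weight is at most $\mu$. Each old pair is now linked only to buffers. Substitute the resolutions of all old pairs. Lemmas~\ref{lem:inv} and~\ref{lem:time} bound the weight of the extra pairs and the time.

The buffer on the link $pp'$ has become a pair with the towers $C_p$ and $C_{p'}$, so its height is at most $h$. Every link now comes from a single resolution. By Lemma~\ref{lem:inv}(a), no link has both ends in $C_p$ or both ends in $C_{p'}$, and at most one link joins these two towers. Thus every pair in $N$ is normalized.\qed
\end{proof}

\end{document}
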